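\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\El}{\operatorname{El}}

\begin{document}
\title{The rational homotopy types of finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a simply connected classifying space of a finite monoid has finite rational Lusternik--Schnirelmann category. Conversely, every simply connected nilpotent commutative cochain algebra which is computable in linear space, in a triangular basis, is a rational model of such a space.
\end{abstract}

Let $M$ be a finite monoid and $UM=\pi_1(BM)$ its group completion. If $UM=1$, then $BM$ is simply connected and of finite type, and $\Omega BM$ measures what is lost by completing $M$ strictly rather than up to homotopy. Fiedorowicz \cite{F2} refuted a conjecture of Moore by means of such a monoid with $BM\simeq S^2$. Infinite monoids realize every connected homotopy type \cite{McD}, and he had conjectured \cite[page 323]{F1} that finite monoids realize every finite simply connected complex. After work of Sweeney \cite{Sw} on suspensions and of Martinian and Steinberg \cite{MS} on wedges of Moore spaces, this was proved by Ben-Bassat \cite{BB}, who showed how to attach finitely many cells to $BM$. But $BM$ need not be equivalent to a finite complex, so the underlying problem remains.

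\medskip\noindent
{\bf Problem}\quad Which simply connected homotopy types are classifying spaces of finite monoids?

\medskip
We will answer this rationally, under a hypothesis of computability. Call a commutative cochain algebra $A=\Q\oplus A^{\ge2}$ \emph{layered} if $A^+$ has a basis divided into finitely many layers, such that the differential, and multiplication by any element of $A^+$, carry each layer into the span of the later ones. Such a basis exists exactly when $A^+$ is nilpotent: refine the filtration by the powers $(A^+)^j$ by the subspaces $(A^+)^j\cap d^{-1}(A^+)^{j+1}$. By work of Cornea \cite{Co}, \cite[\S29]{FHT}, a simply connected space of finite type has a nilpotent model exactly when its rational Lusternik--Schnirelmann category is finite.

Call a graded vector space with basis \emph{explicit} if its basis elements of degree $n$ are named by words of length $O(n)$, which a Turing machine, given $n$, recognizes in space $O(n)$. A homogeneous linear or bilinear map is explicit if its structure constants in degree $n$, multiplied by one fixed positive integer, are integers which can be computed and written down in space $O(n)$. The same word applies to other data, such as layers. Sums, composites and tensor products of explicit maps are explicit.

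Our answer is that \emph{a simply connected $BM$ always has finite rational category} (Theorem~\ref{cat}), and that \emph{every explicit layered algebra is a model of some $BM$} (Theorem~\ref{real}). This gives necessary and sufficient conditions for explicit cohomology rings and, up to retracts, for explicit minimal models (Theorem~\ref{iff}). Some restriction like computability is unavoidable, since there are only countably many finite monoids. Linear space is the natural scale, since the cochain algebra of the nerve of $M$ is explicit. That algebra is not commutative, however, and we do not know whether every simply connected $BM$ has a layered model which is explicit. In this respect the answer is incomplete.

\medskip
We begin with the obstruction, which holds integrally. The identity of a \emph{subgroup} $G$ of an endomorphism monoid in a category $C$ may be any idempotent. Splitting the idempotents of $C$ changes neither these subgroups nor the homotopy type of $BC$, and provides a map $BG\to BC$.

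\begin{lemma}\label{cover}
If $C$ is a finite category, then $BC$ has a finite open cover such that the inclusion of each member factors up to homotopy through one of the maps $BG\to BC$.
\end{lemma}

\begin{proof}
Order idempotents by $e\le f$ if $ef=fe=e$. We use induction on the greatest length of a chain of idempotents in an endomorphism monoid. Splitting idempotents does not change this length, so assume that they split.

Given a functor from a finite category to a poset, the points of the classifying space with a positive barycentric coordinate at some vertex over $p$ form an open set. It deforms linearly into the classifying space of the fibre over $p$. So it is always enough to treat the fibres. In particular we may assume that every $C(x,y)$ is nonempty.

Splitting a minimal idempotent gives an object $c$ for which $G=C(c,c)$ is a group. Every morphism $c\to x$ has a left inverse, so $G$ acts freely on $C(c,x)$. Put $F(x)=C(c,x)/G$. Let $D$ have objects $(x,T)$ with $\emptyset\ne T\subset F(x)$, a morphism $(x,T)\to(x',T')$ being an $f\colon x\to x'$ with $T'\subset f(T)$. The faithful functor $D\to C$ is cofibred with contractible fibres, so $BD\simeq BC$. The cardinality of $T$ does not increase along morphisms. Hence it is enough to treat the full subcategory $D_k$ on which it equals $k$.

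The category $D_1$ is the quotient of the contractible category $c\backslash C$ by a free action of $G$, so $BG\simeq BD_1$. Let $k\ge2$. An idempotent endomorphism of $(x,T)$ in $D_k$ permutes $T$. It cannot factor through $c$, since $F(c)$ is a point. But a minimal idempotent $e$ of $C(x,x)$ does factor through $c$, being the idempotent power of $eue$ for any $u\colon x\to c\to x$. Thus $D_k$ is empty or has shorter chains of idempotents than $C$.
\end{proof}

It follows that the kernel of $H^*(M)\to\prod_G H^*(G)$ is a nilpotent ideal, for any ring of coefficients. This is an analogue for monoids of a theorem of Quillen \cite{Q2} on groups.

\begin{theorem}\label{cat}
Let $M$ be a finite monoid. If all its subgroups are trivial, then $BM$ has finite Lusternik--Schnirelmann category. If $UM=1$, then the rationalization of $BM$ has finite category, and so has its localization at any prime not dividing the order of a subgroup.
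\end{theorem}

\begin{proof}
The first statement is contained in Lemma~\ref{cover}. Let $Y$ be one of the localizations. Every map $BG\to Y$ is null homotopic by obstruction theory. So $BM\to Y$ is null homotopic on the members of a finite open cover, and therefore lifts to a Ganea space $G_k(Y)$ with $k\ge1$. That space is simply connected and local. Hence the lift factors through $Y$ and gives a homotopy section of $G_k(Y)\to Y$.
\end{proof}

Thus neither $\mathbb CP^\infty$ nor the space $\Omega S^3$ which appears in \cite{F2} is a rational retract of such a $BM$. Moreover the dichotomy of \cite[\S\S32, 33, 38]{FHT} applies to every finite monoid with $UM=1$. Either $\pi_*(\Omega BM)\otimes\Q$ is finite dimensional and $H^*(M;\Q)$ is a finite dimensional Poincar\'e duality algebra, or $\sum_{i\le n}\dim\pi_i(\Omega BM)\otimes\Q$ grows at least exponentially.

\medskip
For the converse we first assemble some constructions which stay within finite monoids (Lemmas \ref{monoid}--\ref{paths}). We then rewrite an explicit Lie model until finite automata can read its differential (Lemmas \ref{sparse}--\ref{regular}), and realize the result (Lemma~\ref{integrate}). Encoding machines in finite presentations goes back to Higman \cite{Hi}, and Anick \cite{An} used a related encoding in rational homotopy theory.

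We need the following result \cite[Theorem A]{BB}: \emph{if $N$ is a finite monoid and $f$ is a map from a finite simplicial set with one vertex to the nerve of $N$, then the mapping cone of $|f|$ is equivalent to the classifying space of a finite monoid.} The next proof combines this with a monoid of words as in \cite{McD} and a resolution by a minimal ideal as in \cite{F2,St}.

\begin{lemma}\label{monoid}
If $C$ is a finite category with $BC$ simply connected, there are a finite monoid $M$ with $UM=1$ and a rational equivalence $BC\to BM$.
\end{lemma}

\begin{proof}
We may assume that $C$ has at least three objects. Let $E$ be its set of morphisms. The words in $E$ with no two adjacent letters composable form a monoid: concatenate, and compose at the junction if possible. Identify words of length at least two which have the same first and last letters. The quotient is a finite monoid
$$N=\{1\}\sqcup E\sqcup K,\qquad K=E\times E,\qquad (a,b)(a',b')=(a,b').$$
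The ideal $K$ consists of idempotents, so $UN=1$. Sending an object $x$ to the idempotent $1_x$ defines a functor from $C$ to the idempotent splitting of $N$, hence a map $BC\to BN$. Restriction of modules along it is the exact functor $V\mapsto(1_xV)_x$.

The two factors of $K$ are a left $N$-set $E_l\cong Ne$ and a right $N$-set $E_r\cong eN$, for any $e\in K$. Their linear spans are projective over $\Q N$. They remain projective over $C$, because $1_xE_l$ is the set of morphisms with target $x$, and dually. Let $I_l$ and $I_r$ be the kernels of their augmentations. Over both $N$ and $C$, the double connecting map
$$\operatorname{Tor}_n(\Q,\Q)\longrightarrow\operatorname{Tor}_{n-2}(I_r,I_l)$$
is bijective for $n\ge3$ and injective for $n=2$. Now $K$ annihilates $I_l$ and $I_r$, and $\Q K$ is a sum of copies of $\Q Ne$. So the right hand side for $N$ may be computed over $\Q N/\Q K$, which is the product of $\Q$ and the category algebra of $C$. Hence $H_n(BC;\Q)\to H_n(BN;\Q)$ is bijective for $n\ge3$ and injective for $n=2$.

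Choose $2$-simplices of the nerve of $N$ which form a basis of the normalized rational $2$-chains modulo those cycles whose classes come from $BC$. Let $Y$ be their union with the $1$-skeleton. Then $H_1(Y;\Q)=0$, and $H_2(Y;\Q)$ maps isomorphically onto a complement of $H_2(BC;\Q)$. Take $M$ with $BM\simeq BN/|Y|$.
\end{proof}

By a \emph{presheaf} we mean a simplicial presheaf $Y$ on the category of finite connected categories, with objectwise weak equivalences. Its realization $|Y|$ is the diagonal of $[n]\mapsto Y([n])$. Realization preserves products and homotopy colimits. A finite category defines a presheaf whose realization is its nerve, and a simplicial set defines a constant presheaf. Call a presheaf \emph{finite} if it is built from representable ones by finite homotopy colimits. Finite presheaves are closed under products, since representable ones are. So pointed finite presheaves are closed under smash products and mapping cones.

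\begin{lemma}\label{presheaf}
The realization of a finite presheaf is equivalent to the classifying space of a finite category.
\end{lemma}

\begin{proof}
Subdividing discs so as to represent the attaching maps, we may suppose that $Y$ is built from finitely many cells $C\times D$, with $D$ a finite simplicial disc. Then each $Y(C)$ is a finite simplicial set. Consider the homotopy coend of $Y(C)\times BC$ over the finite full subcategory on those $C$ which occur in the cells. Its natural map to $|Y|$ is an equivalence, by induction on the cells. So $|Y|$ is a homotopy colimit, over a finite category, of spaces $Y(C')\times BC$. Thomason's functor $c\operatorname{Sd}^2$ replaces $Y(C')$ naturally by a finite poset of the same homotopy type \cite{T2}. The Grothendieck construction of the resulting diagram is the required finite category \cite{T1}.
\end{proof}

The next lemma is our only source of infinite complexes. Let $Q$ be a finite directed graph with a start vertex $o$. For a vertex $q$, let $W_q$ be the wedge of the spheres $S^{|w|}=(S^1)^{\wedge|w|}$ over all paths $w$ from $o$ to $q$.

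\begin{lemma}\label{paths}
There are finite pointed presheaves $Z_q^0\subset Z_q^1\subset\cdots$, with union $Z_q^\infty$, a map $S^0\to Z_o^1$, and compatible maps $Z_p^n\wedge S^1\to Z_q^{n+1}$ for each edge $p\to q$. They are functorial in $(Q,o)$, and the resulting maps $Z_q^n\to Z_q^\infty\leftarrow W_q$ realize to homology equivalences.
\end{lemma}

\begin{proof}
Let $C$ be the category whose objects are the vertices, and whose morphisms are the identities, the edges, and a zero morphism for each ordered pair of vertices. Any composite of two nonidentity morphisms is zero. Let $X$ be the functor to pointed sets with value $S^0$ at $o$ and a point elsewhere, on which nonidentity morphisms act by zero. Let $F_q$ be the similar contravariant functor concentrated at $q$, and let $P_q=C(-,q)$, pointed by zero.

For a finite pointed contravariant functor $F$, let $\El(X,F)$ be the two-sided category of elements, whose nerve is the bar construction on $X$, $C$ and $F$. Define a finite pointed presheaf
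$$\beta(F)=\El(X,F)\big/\bigl(\El(*,F)\cup\El(X,*)\bigr).$$
The $n$-simplices of its realization form the wedge of the sets $X(c_0)\wedge F(c_n)$ over all $c_0\to\cdots\to c_n$. So $|\beta|$ preserves wedges and cofibre sequences. The evaluation map $\beta(P_q)\to X(q)$ realizes to an equivalence. Indeed $B\El(X,P_q)\simeq X(q)$ and $B\El(*,P_q)\simeq*$, while $B\El(X,*)$ and $B\El(*,*)$ are their contractible retracts under the zero endomorphism of $q$.

Put $T_q=\beta(F_q)$. There is a cofibre sequence $\bigvee_{p\to q}F_p\to P_q\to F_q$, with one summand for each edge into $q$. Let $T'_q$ be the mapping cone of $\bigvee T_p\to\beta(P_q)$. The composites of this map with the maps to $T_q$ and to $X(q)$ are constant. We obtain natural maps
$$T\longleftarrow T'\longrightarrow\Phi T,\qquad\text{where}\quad(\Phi Y)_q=X(q)\vee\bigvee_{p\to q}Y_p\wedge S^1,$$
and both realize to equivalences. Let $Z^n$ be the reduced telescope of the zigzag
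$$T\leftarrow T'\to\Phi T\leftarrow\Phi T'\to\cdots\to\Phi^nT.$$
Shifting by one step, and sending $X$ to its copy in $\Phi T$, defines $\Phi Z^n\to Z^{n+1}$. This gives the required maps. It realizes to an equivalence, as does $Z^n\subset Z^{n+1}$. Since $W=\Phi W$, the cofibres $Y_q$ of $W_q\to|Z_q^\infty|$ satisfy $Y_q\simeq\bigvee_{p\to q}\Sigma Y_p$. They are acyclic by induction on the degree.
\end{proof}

We turn to algebra. Lie algebras will be rational and positively graded. A map of free differential Lie algebras is a quasi-isomorphism if its linear part is \cite[\S22]{FHT}.

A \emph{system} consists of a graded set $S$ of generators, finitely many in each positive degree, with the following data. Each $s$ has a positive integer \emph{level} and a nonempty set $I_s=\{1,\dots,j\}$ of \emph{slots}; the levels and the numbers $j$ are bounded. It also has a \emph{position} $a(s)\in\N^{I_s}$, and the \emph{excess} $|s|-2\sum a_i(s)$ is bounded in absolute value. The slots will correspond to the smash factors of a sphere, and the position to half their dimensions, approximately.

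A generator \emph{placed} in a finite ordered set $I$ is a pair $(s,\iota)$ with $\iota\colon I_s\to I$ injective. In the free graded Lie algebra on these pairs, let $L_S[I]$ be the span of the monomials whose factors occupy disjoint sets of slots. Such a monomial has a position in $\N^I$, which is zero in the unused slots. The left-normed monomials whose first factor occupies the least used slot form a basis. The last datum is an element $ds\in L_S[I_s]$ of degree $|s|-1$ for each $s$, involving only generators of lower level. We require that the induced operator $d$ on each $L_S[I]$ have square zero. Forgetting placements gives a free differential Lie algebra $L_S$ on $S$.

A map between spaces whose basis elements have positions is \emph{sparse} if its coefficients have a common denominator, and the image of a basis element has bounded $\ell^1$-norm and is supported within a bounded distance of that element's position. A system is sparse if $s\mapsto ds$ is sparse. This is unaffected by bounded changes of position.

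The rounding in the next proof is of the kind used in quantitative topology \cite{CDMW}.

\begin{lemma}\label{sparse}
Let $L$ be a free Lie algebra on explicit spaces $V_1\oplus\cdots\oplus V_k$, with an explicit differential such that $dV_i\subset V_{<i}\oplus[V_{<i},V_{<i}]$. Then $L$ is quasi-isomorphic to $L_S$ for a sparse explicit system $S$.
\end{lemma}

\begin{proof}
We construct $S$ by induction on $i$, together with a quasi-isomorphism $\psi$ from the subalgebra on $V_{\le i}$ to $L_S$ which is induced by an explicit linear map of generators. Suppose this done for $V_{<i}$. Let $J\ge1$ be at least twice the greatest number of slots used so far, and put $P=L_S[\{1,\dots,J\}]$. Its differential is sparse and explicit. Forgetting placements identifies the $\Sigma_J$-invariants of $P$ with the subcomplex of $L_S$ spanned by monomials having at most $J$ slots in all. So for each basis element $v$ of $V_i$, averaging over placements lifts $\psi(dv)$ to an explicit cycle $z(v)\in P$. Define the \emph{height} of a monomial to be the sum of $(J+1)^{\rm level}$ over its factors. Heights are bounded by some $H$, and $d$ lowers them.

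Fix $v$, of degree $n+1$. All bounds below are independent of $v$. We construct a finite dimensional based complex $U$, a chain map $f\colon U\to P$, and a cycle $u_v$ which is a basis for $H_*(U)$ and has $f(u_v)=z(v)$. Start with $U=\Q u_v$.

Given linear maps $h_0=f,h_1,\dots,h_N=0$ from $U$ to $P$, we \emph{subdivide} as follows. Let $\Lambda$ have basis $e_1,\dots,e_N$ in degree $0$ and $b_1,\dots,b_{N-1}$ in degree $-1$, with $de_t=b_{t-1}-b_t$ and $b_0=b_N=0$. Replace $U$ by $\Lambda\otimes U$, the cycle $u_v$ by $\sum e_t\otimes u_v$, and $f$ by
$$f'(e_t\otimes u)=(h_{t-1}-h_t)u,\qquad f'(b_t\otimes u)=(dh_t-h_td)u.$$
This is a chain map, and the stated properties persist. We will subdivide $J+H$ times, so the differential of $U$ has bounded norm. For each basis element $u$, the support of $h_tu$ will lie in that of $fu$. By induction it follows that
\begin{equation}\label{height}
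\text{if $u$ has $r$ factors $b_t$, then $fu$ is supported in heights $\le H-r$.}
\end{equation}

First, for $j=1,\dots,J$ in turn, take $h_t=\theta_tf$, where $\theta_t$ projects onto the monomials whose position has $a_j\ge t$, and $N=O(n)$. Then $f'(b_t\otimes u)=(d\theta_t-\theta_td)fu$ is supported where $a_j$ is near $t$. Afterwards each basis element $u$ has indices $(t_1,\dots,t_J)$, and $fu$ is supported within a bounded distance of that vector. Put $m=\lfloor n/2\rfloor$. Give $u$ the position whose $j$-th partial sum is $\min(t_1+\cdots+t_j,m)$ for $j<J$, and $m$ for $j=J$. This is a Lipschitz function of the indices. If $fu\ne0$, then $\sum t_j=m+O(1)$, so the position is within a bounded distance of the indices. Hence $f$ and the differential of $U$ now move positions by bounded amounts. This stays true in later subdivisions if $e_t\otimes u$ and $b_t\otimes u$ inherit the position of $u$.

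Next we bound the norm of $f$. Enumerate the coordinates of $P$ in degrees $\le n$ lexicographically, counting words which name no basis element as zero coordinates. Let $K=2^{O(n)}$ bound the entries of $f$. For $t=(p-1)K+q$ with $1\le q\le K$, let $\theta_t$ erase the coordinates before the $p$-th, multiply the $p$-th by $1-q/K$, and fix the rest. For a basis element $u$, let $h_tu$ be $\theta_tfu$ with its $p$-th coordinate rounded down to an integer. Then $\|f'(e_t\otimes u)\|\le2$. Since $\theta_t$ is linear of norm at most $1$, and $\|h_tu-\theta_tfu\|\le1$, we also have
$$\|f'(b_t\otimes u)\|\le\|d\|\,(\|fu\|+1)+\|dfu\|+\|du\|.$$
So $f'$ is bounded on $b_t\otimes u$ whenever $f$ was bounded on $u$. Repeat this subdivision $H$ times. Then $f$ is bounded on every basis element, except possibly those which acquired a factor $b_t$ each time. On these it vanishes by \eqref{height}.

Each subdivision uses indices and entries with $O(n)$ bits and applies $d$ once. So $U$ and $f$ are explicit as $v$ varies, with a common denominator. For the finitely many $v$ with $|v|\le J+H$, omit the subdivisions and use position zero; this keeps the degrees below positive.

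For each basis element $u$ adjoin a generator $\bar u$ of degree $|u|+1$, with $J$ slots and the position of $u$. Put $d\bar u=fu-\overline{du}$, the second term being placed by the identity. Assign new levels which decrease with the number of factors $b_t$, and put $\psi(v)=\bar u_v$. Since $u_v$ is a basis for $H_*(U)$, the linear part of $\psi$ remains a quasi-isomorphism.
\end{proof}

An \emph{$I$-tape} is a family of words in a finite alphabet, indexed by $I$, together with a label from a finite set. A set of tapes is \emph{regular} if, for each label, it is a finite union of products of regular languages. Several tapes are superposed as the tracks of a single tape by aligning their words on the left and padding with blanks. This defines regular relations and functions. As for automatic structures \cite{KN}, they are closed under Boolean operations and quantification: apply the corresponding operations on automata in each slot.

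A sparse system is \emph{regular} if its generators are named by regular sets of tapes, the word lengths of $s$ being $a(s)$, and if the level, the excess and the coefficients of $ds$ are regular functions. Here the names of the factors of a monomial are moved to the slots in which they are placed.

Let $\mathcal X$ be a regular set of tapes with nonempty words. A \emph{regular family} assigns to each $x\in\mathcal X$ a chain complex with a basis of pairs $(y,t)$. Here $y$ is a tape with the same word lengths as $x$, and $t\in\N$ is written in unary in one new slot and serves as the position. We require that the degree minus $2t$ be bounded, and that there be finitely many levels, lowered by the differential. The differential must be sparse, uniformly in $x$, and all these data must be regular, with $x$ as one of the variables.

The next lemma lets a regular family carry out a computation which no automaton could. The last step of its proof is a device of Thomason \cite{T3}.

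\begin{lemma}\label{test}
Let $\mathcal Y\subset\mathcal X$ be decidable in linear space. There are a regular family $\Gamma$ and a sparse regular chain map $\epsilon\colon\Gamma\to\Q$ to the constant family, such that $\epsilon\colon\Gamma(x)\to\Q$ is a quasi-isomorphism for $x\in\mathcal Y$, and $\Gamma(x)$ is acyclic for $x\notin\mathcal Y$.
\end{lemma}

\begin{proof}
Regular families are closed under shifts and under cones of sparse regular chain maps. Taking these maps modulo sparse regular homotopies gives a triangulated category. Let $\T$ be its Verdier quotient by the families which are acyclic for every $x$. Define $\T_0$ in the same way from the families in which $t$ is always zero. It has a tensor product with unit $\Q$.

Decide $\mathcal Y$ by a deterministic machine working on an extra track along the concatenated words of $x$. Add a track holding a step counter, in a base large enough to count the entire computation. Form a graph whose vertices are all possible contents of these tracks, together with two roots, yes and no. Join each vertex $c$ other than a root by an edge $\eta_c$ to its successor $c'$, obtained by making one move and increasing the counter. If that is impossible, the successor is yes for an accepting configuration and no otherwise. The successor function is regular, and the counter excludes cycles. So the chain complexes of these graphs form a regular family $G$, and the inclusion $r\colon\Q^2\to G$ of the roots is invertible in $\T_0$.

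Let $i\colon\Q\to G$ pick the initial configuration, and let $e\colon\Q\to\Q$ be the yes component of $r^{-1}i$. On homology at $x$, it is $1$ if $x\in\mathcal Y$ and $0$ otherwise. The formulas
$$\Delta c=c\otimes c,\qquad\Delta\eta_c=c\otimes\eta_c+\eta_c\otimes c'$$
define a sparse regular chain map $G\to G\otimes G$. It restricts to the diagonal on the roots, and $\Delta i=i\otimes i$. Comparing (yes, yes) components gives $e=e\otimes e=e^2$ in $\T_0$.

Pass to idempotent completions, which are triangulated \cite{BS}, and let $K$ be the image of $e$. Tensoring with $\Q[\tau]$, where $|\tau|=2$ and $t$ records the exponent, is a functor $\T_0\to\T$. The object $Y=K\otimes\Q[\tau]$ satisfies $Y\cong K\oplus Y[2]$. The object $Y'=Y\oplus Y[1]$ lies in $\T$, being the cone of $1-e$ on $\Q[\tau]$. Since $Y'\cong K\oplus Y'[1]$, the object $K$ is the cone of a morphism of $\T$. So it too lies in $\T$. Represent its inclusion into $\Q$ by a fraction $K\xleftarrow{\simeq}\Gamma\xrightarrow{\epsilon}\Q$.
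\end{proof}

In a sparse system, the \emph{faces} of $s$ are the generators placed in $I_s$ which are obtained from $(s,\mathrm{id})$ by passing, zero or more times, to a factor of a monomial in the differential. Their number is bounded. Number them lexicographically. The \emph{shape} of $s$ is defined by recursion on the level. It records the level, slots and excess of $s$, its label if it is named by a tape, and the formula for $ds$ in terms of the numbered faces. For each proper face $(s',\iota)$ it also records $\iota$, the difference $a(s')-a(s)\circ\iota$, the shape of $s'$, and the injection from the faces of $s'$ to those of $s$.

There are finitely many shapes. They are the objects of a finite category in which the morphisms $g$ out of a shape are its numbered faces. We write $gs$ for the generator underlying the face $g$ of $s$. Distinct faces are distinct placed generators, so $d^2=0$ is a formal identity in the faces of each shape. Shapes and faces are explicit functions in an explicit system, and regular functions in a regular one.

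\begin{lemma}\label{regular}
For every sparse explicit system $S$ there is a regular system $S'$ with $L_{S'}$ quasi-isomorphic to $L_S$.
\end{lemma}

\begin{proof}
Increase all position coordinates by one. Using a larger alphabet, write the name of each $s$ as a tape with word lengths $a(s)$.

A \emph{guess} of shape $\sigma$ is a family $x=(x_g)$ of tapes with nonempty words, one for each face $g$ of $\sigma$, whose word lengths differ as the shape prescribes. Each $gx=(x_{hg})_h$ is again such a family. The word lengths of $x_{\rm id}$ and the excess of $\sigma$ give $x$ a position and a degree. We require that the formula for each $d(gx)$ supplied by its shape be homogeneous of degree $|gx|-1$. This prescribes the total length in the slots which each monomial leaves unused. So the guesses of each shape form a regular set, and $d$ is sparse on them. A guess is \emph{correct} if it lists the names of the faces of a generator of that shape. Correctness is decidable in linear space and passes to faces, and we identify the correct guesses with $S$.

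Apply Lemma~\ref{test} to the correct guesses of each shape, and put
$$E(x)=\bigotimes_g\Gamma(gx).$$
Choose $n_0$ so that every tensor product of some of these factors lies in degrees $\ge-n_0$. For the finitely many guesses of degree $\le n_0$, replace $\Gamma(x)$ by $\Q$ or $0$ according as $x$ is correct or not.

The generators of $S'$ are the symbols $x\otimes\gamma$, with $\gamma=\bigotimes\gamma_g$ a basis element of $E(x)$. They have positive degree. Indeed, if $E(x)\ne0$, then all faces of $x$ have positive degree, and hence degree $\le|x|$. So either $|x|>n_0$, or $|x|>0$ and $E(x)=\Q$. The slots of $x\otimes\gamma$ are those of $x$ and the new slot of each $\gamma_g$. Its name is the superposition of all the tapes involved. Levels are ordered first by the level of $x$ and then by the sum of the levels of the $\gamma_g$.

Let $\mu$ be a monomial in faces $g_1,\dots,g_r$ with disjoint slots. The faces $hg_l$ are distinct for distinct pairs $(h,l)$. Applying $\epsilon$ to all the other factors gives a chain map
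$$E(x)\longrightarrow E(g_1x)\otimes\cdots\otimes E(g_rx).$$
With the Koszul sign rule, this turns $\mu(x)\otimes\gamma$ into a multiple of a monomial in placed generators of $S'$, with disjoint slots. Define
$$d(x\otimes\gamma)=dx\otimes\gamma+(-1)^{|x|}x\otimes d\gamma.$$
The chain maps above are compatible with permutation and substitution of factors. So the same formula holds with $\mu(x)$ in place of $x$, and $d^2=0$. The differential is sparse and regular; note that $\epsilon(y,t)\ne0$ forces $t$ to be bounded.

Let $L''\subset L_{S'}$ be generated by the $x\otimes\gamma$ with $x$ correct. Applying $\epsilon$ to every factor defines $L''\to L_S$. Filter the linear parts by the level of $x$. Since $E(x)\simeq\Q$ for correct $x$, and $E(x)$ is acyclic otherwise, both maps in $L_S\leftarrow L''\to L_{S'}$ are quasi-isomorphisms.
\end{proof}

We use Quillen's equivalence \cite{Q1} between the homotopy theories of pointed simply connected rational spaces and of differential Lie algebras. It takes $\Sigma K$ to the free Lie algebra on the reduced rational chains $\widetilde C_*K$, naturally in the reduced simplicial set $K$.

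\begin{lemma}\label{integrate}
For every regular system $S$ there is a finite pointed presheaf whose realization is simply connected and has Lie model $L_S$.
\end{lemma}

\begin{proof}
We first describe the generators by paths in finite graphs. Rename each $s$ by superposing the names of its faces, keeping its old position. Passing to a face now amounts to deleting tracks. For a large constant $c$, put
$$\ell_i(s)=\max\bigl(a_i(s)-c\cdot\operatorname{level}(s),\,0\bigr).$$
Call the first $\ell_i(s)$ letters of the $i$-th word its \emph{body}, and the remainder, which has bounded length, its \emph{tail}. Call the slot \emph{long} if its body is nonempty. By sparseness we can choose $c$ so that bodies never get shorter on passing to a face, and every monomial of $ds$ uses every long slot. We can also ensure that $m(s)=|s|-2\sum\ell_i(s)$ is at least $2$ whenever there is a long slot.

For each shape and slot, choose a deterministic finite automaton which never returns to its start state, in such a way that the states reached by the words of a tape determine whether it names a generator of that shape. Replace each automaton by the product of the automata for all faces occupying the slot, each reading its own tracks. Then faces induce maps of state graphs, functorially.

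The \emph{type} $\kappa$ of $s$ consists of its shape, its tails, and the states $q_i$ reached by its bodies. There are finitely many types, and $m(s)=m_\kappa$ depends only on the type. The generators of type $\kappa$ correspond to arbitrary choices, one in each slot, of a path from the start state to $q_i$. The type $g\kappa$ of $gs$ depends only on $\kappa$ and $g$. Each body of $gs$ is the image of the corresponding body of $s$, followed by a path depending only on $\kappa$, $g$ and the slot.

Let $\R$ be the finite category with objects $(\kappa,i)$, and with a morphism $\rho\colon(\kappa,\iota(i))\to(g\kappa,i)$ for each face $g$ with placement $\iota$. Let $|\rho|$ be the length of the appended path. An \emph{$\R$-space} is a family of pointed simplicial sets $Z_r$ with associative and unital maps $Z_r\wedge S^{2|\rho|}\to Z_{r'}$ for $\rho\colon r\to r'$.

Divide every edge of the state graphs in two and apply Lemma~\ref{paths}. Let $\rho$ act by the map of graphs, followed by the maps belonging to the edges of the appended path. We obtain an $\R$-space $W$, where $W_r$ is the wedge of the spheres $S^{2|w|}$ over the possible bodies $w$, and a presheaf of $\R$-spaces $Z^\infty$. Since proper faces have lower level, we can choose $n_r\ge0$ with $n_{r'}\ge n_r+|\rho|$ for every $\rho$. Let $W^0\subset W$ be given by the bodies of length $\le n_r$, and $Z^{\rm fin}\subset Z^\infty$ by the stages $2n_r+1$. Each $Z^{\rm fin}_r$ is finite, and we have homology equivalences of $\R$-spaces under $W^0$
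\begin{equation}\label{zigzag}
|Z^{\rm fin}|\longrightarrow|Z^\infty|\longleftarrow W.
\end{equation}

For any $\R$-space $Z$ under $W^0$, let $L(Z)$ be the free Lie algebra on
$$\bigoplus_\kappa\ \Q[m_\kappa]\otimes\bigotimes_{i\ \rm long}\widetilde C_*Z_{(\kappa,i)},$$
where $\Q[m]$ is a line in degree $m$. Its differential is the internal one plus the formula supplied by the shape. In that formula a chain is carried to a slot of a face by taking its shuffle product with the fundamental cycle of $S^{2|\rho|}$ and applying $\rho$. A slot $r$ which is not long contributes the vertex coming from $W^0_r=S^0$. Every long slot is used exactly once in each monomial, so the formula is multilinear. As in Lemma~\ref{regular}, the formal identity in the shape gives $d^2=0$. The functor $L$ takes homology equivalences to quasi-isomorphisms. The fundamental cycles of the spheres define a quasi-isomorphism $L_S\to L(W)$.

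Regard the rational space $\Theta(Z)$ associated with $L(Z)$ as a functor of $\infty$-categories, from $\R$-spaces under $W^0$ to pointed spaces. Adjoin the types in order of level. By Quillen's equivalence, each step forms the cofibre of a natural map from the rationalization of
$$B_\kappa(Z)=S^{m_\kappa}\wedge\bigwedge_{i\ \rm long}Z_{(\kappa,i)}.$$
(If $m_\kappa=1$, there is no long slot, and the step just adds a wedge summand $S^2$.) We claim that there is a natural rational equivalence $\Psi\to\Theta$, where $\Psi$ is built from a point by taking cofibres of natural maps from the $B_\kappa$ themselves.

Suppose that $\Psi'\to\Theta'$ has been constructed for the types preceding $\kappa$. For a set $J$ of long slots, the functor $\prod_{i\in J}Z_{(\kappa,i)}$ is corepresented by the wedge $F_J$ of $W^0$ with the free $\R$-spaces on a vertex at each $(\kappa,i)$, $i\in J$. The smash product is the total cofibre of the cube of these products, with disjoint base points added. By the Yoneda lemma, the group $[B_\kappa,\Psi']$ of natural homotopy classes is $\pi_{m_\kappa}$ of the total fibre of the cube $\Psi'(F_J)$. The maps in this cube have compatible sections. So this group is the intersection of the kernels, on $\pi_{m_\kappa}$, of the maps out of the initial vertex. The same holds for $\Theta'$, and all the spaces are simply connected. Therefore
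$$[B_\kappa,\Psi']\otimes\Q\cong[B_\kappa,\Theta'].$$
A nonzero multiple of the next attaching map thus lifts to $\Psi'$. The cofibre of the lift maps by a rational equivalence to the next stage of $\Theta$. This proves the claim.

Apply $\Psi$ objectwise to $Z^{\rm fin}$. The result is a finite presheaf, being built from the finite presheaves $B_\kappa(Z^{\rm fin})$. Smash products and cofibres commute with realization, so its realization is the simply connected space $\Psi(|Z^{\rm fin}|)$. By \eqref{zigzag} this has Lie model $L_S$.
\end{proof}

\begin{theorem}\label{real}
Every explicit layered commutative cochain algebra is a rational model of $BM$ for some finite monoid $M$ with $UM=1$.
\end{theorem}

\begin{proof}
The space with commutative model $A$ has a Lie model which is free on the desuspended dual of $A^+$. Its differential has a linear part dual to that of $A$ and a quadratic part dual to the multiplication (see \cite[\S\S22, 24]{FHT}, and \cite{Ma} for the agreement with Quillen's functor). This model satisfies the hypothesis of Lemma~\ref{sparse}, with $V_i$ dual to the $i$-th layer. By Lemmas \ref{sparse} and~\ref{regular} it is quasi-isomorphic to $L_S$ for a regular system $S$. Now apply Lemmas \ref{integrate}, \ref{presheaf} and~\ref{monoid} in turn.
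\end{proof}

\begin{theorem}\label{iff}
In the following statements $M$ ranges over finite monoids with $UM=1$.
\begin{enumerate}
\item[\rm(a)] Let $X$ be a simply connected space with minimal Sullivan model $(\Lambda V,d)$, where $V$ and each component $V\to\Lambda^rV$ of $d$ are explicit. Then $X$ is rationally a retract of some $BM$ if and only if $X$ has finite rational category.
\item[\rm(b)] Let $H=\Q\oplus H^{\ge2}$ be an explicit graded commutative algebra in which each power of $H^+$ is spanned by an explicit subset of the basis. Then $H$ is the rational cohomology ring of some $M$ if and only if $H^+$ is nilpotent.
\item[\rm(c)] Every explicit positively graded Lie algebra $\mathfrak g$ is a retract of the Lie algebra $\pi_*(\Omega BM)\otimes\Q$ for some $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (a) and (b) follows from Theorem~\ref{cat}. If $X$ has rational category at most $k$, then by F\'elix and Halperin \cite{FH} it is a rational retract of the space with model $\Lambda V/\Lambda^{>k}V$. That algebra is explicit and is layered by word length, so Theorem~\ref{real} proves (a). For (b), apply Theorem~\ref{real} to $H$ with zero differential, layered by the powers of $H^+$.

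For (c), apply it to the Chevalley--Eilenberg cochain algebra of $\mathfrak g$ modulo words of length greater than two. The associated Lie model is free on a copy of $\mathfrak g$ and on further generators whose differentials are the relations in the multiplication table of $\mathfrak g$. Its homology is graded by the number of these further generators. The part of grade zero is $\mathfrak g$, which is therefore a retract.
\end{proof}

\end{document}
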